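\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ass}[prop]{Assumption}

\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\fK{\mathfrak K}\def\fp{\mathfrak p}\def\fa{\mathfrak a}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{A direct comparison of the Hesselink and Morse stratifications of an affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a linear action of a complex reductive group on an affine space, linearised by a character, Hoskins proved that Hesselink's stratification is the Morse stratification for the norm square of the moment map. We give a short elementary proof of this theorem. Its main step is that, along a flow line, the Euclidean distance to a certain closed invariant set is eventually non-decreasing and tends to zero, and so vanishes. Neither Kempf's theorem, the Kempf--Ness theorem nor the Hilbert--Mumford criterion is assumed, and no geometry of symmetric spaces is used. We also include a short proof that the flow converges and deduce the comparison with Harder--Narasimhan types for quivers.
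\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety with a linear action of a complex reductive group $G=K_\CC$ carries two stratifications, once an invariant inner product on the Lie algebra $\fK$ of $K$ has been chosen. The first, due to Hesselink \cite{hesselink}, sorts the unstable points by the conjugacy classes of their adapted 1-parameter subgroups (1-PSs), in the sense of Kempf \cite{kempf}. The second sorts points by the value of the moment map $\mu$ at the limit of the negative gradient flow of $\|\mu\|^2$. By work of Kirwan \cite{kirwan} and Ness \cite{ness}, these are the same. Hoskins \cite[Theorem 4.12]{hoskins} proved the corresponding theorem for a representation $V$ of $G$ linearised by a character $\rho$, which is the setting of King's construction of quiver moduli \cite{king}.

We know of two earlier routes to such a comparison. The proof in \cite{hoskins} follows Kirwan and Ness. It uses Kempf's theorem, a description of the limit sets of the strata as semistable loci for Levi subgroups, the Kempf--Ness theorem for $G$ and for these subgroups, and the closure relations between Morse strata. The other route lifts the flow to the non-positively curved space $G/K$, where it becomes the gradient flow of the convex Kempf--Ness function, and finds the adapted 1-PS as its direction at infinity; see Woodward \cite{woodward}, Chen and Sun \cite{chensun} and Georgoulas, Robbin and Salamon \cite{grs}. Hirai and Sakabe \cite{hs} distil this into a theorem about convex functions on Hadamard manifolds, and Paradan and Ressayre \cite{pr} develop it in a non-compact setting which includes ours. Finer asymptotics of the lifted flow have recently been found by Lam \cite{lam}.

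In this paper we prove Hoskins' theorem in full (Theorem \ref{main}) by an argument in the Euclidean space $V$. Suppose that $v$ flows to $v_\infty$, put $\beta=\mu(v_\infty)$ and let $V^\beta_+$ be the sum of the non-negative weight spaces of $\beta$. The easy half of the theorem is the moment-weight inequality: no 1-PS destabilises $v$ at a rate greater than $\|\beta\|$, and only the direction of $\beta$, up to conjugacy, can attain this rate. The difficulty is to show that the rate is attained; that is,
\[ v\in GV^\beta_+ . \]
Now $GV^\beta_+$ is closed and invariant and contains $v_\infty$. At large times, flowing backwards for unit time amounts to applying an element of $G$ close to $\exp\beta$, and $\exp\beta$ contracts the orthogonal complement of $V^\beta_+$. We deduce that the distance from the flow line to $GV^\beta_+$, taken at integer times, is eventually non-decreasing. Since it tends to zero, it is zero. This is Proposition \ref{key}, and it takes the place of all the theory mentioned in the previous paragraph. The only results on reductive groups that we quote are the textbook facts listed in $\S$\ref{sec conv}.

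The idea that the negative weight spaces of $\beta$ repel the flow goes back to Atiyah and Bott \cite{ab} and Kirwan \cite{kirwan}, where it is a statement about the Hessian on the normal spaces to a smooth stratum; see also B\"ohm and Lafuente \cite{bl} for real groups. Expansion arguments of this kind are also familiar from stable manifold theory. What is new, to our knowledge, is to apply one to the distance from the possibly singular set $GV^\beta_+$, so that nothing need be known about the strata beforehand. The supporting lemmas are known, and we prove them all.

The paper is arranged as follows. In $\S$\ref{sec git} and $\S$\ref{sec sym} we define the two stratifications, and in $\S$\ref{sec comp} we show that they coincide. The definition of the Morse strata presupposes that the flow converges. This is quoted in \cite{hoskins} from Harada and Wilkin \cite{hw} and Sjamaar \cite{sjamaar}; for completeness we prove it in $\S$\ref{sec convergence}. In $\S$\ref{sec quiv} we apply the argument to quiver representations.

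\section{Geometric invariant theory with respect to a character}\label{sec git}

\subsection{Conventions}\label{sec conv}

Let $G=K_\CC$ be a complex reductive group, not necessarily connected, acting linearly on a finite dimensional complex vector space $V$. We suppose that $K$ preserves a Hermitian inner product $H$ and write $|v|^2=H(v,v)$. We fix a character $\rho:G\to\CC^*$ and a $K$-invariant inner product on $\fK$.

It is convenient to work in $\fp:=i\fK$, whose elements act on $V$ as Hermitian operators. We transport the inner product $(-,-)$ and its norm $\|-\|$ to $\fp$ by the isomorphism $\fp\to\fK$, $\xi\mapsto2\pi i\xi$, and write $k\cdot\xi$ for the adjoint action. We also write $\rho$ for the $K$-fixed element of $\fp$ such that $\rho(\exp\xi)=e^{(\rho,\xi)}$. Let $T\subset K$ be a maximal torus and $\fa:=i\,\mathrm{Lie}\,T$; then $\rho\in\fa$.

An element $\xi\in\fp$ is \emph{integral} if $\exp(2\pi i\xi)=1$, and \emph{rational} if a positive integer multiple of it is integral. A non-zero integral $\xi$ \emph{generates} the 1-PS $e^s\mapsto\exp(s\xi)$, and for any conjugate $\lambda$ of this 1-PS we put $\|\lambda\|=\|\xi\|$ and $(\rho,\lambda)=(\rho,\xi)$. Thus $\rho(\lambda(t))=t^{(\rho,\lambda)}$; the norm is well defined because the complex bilinear extension of $(-,-)$ is $G$-invariant. For rational $\beta\neq0$, we let $\lambda_\beta$ be the indivisible 1-PS generated by a positive multiple of $\beta$. We let $\lambda_0$ be the trivial homomorphism. We keep the standing assumption of \cite{hoskins}.

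\begin{ass}\label{int}
We have $\|\xi\|^2\in\ZZ$ for every integral $\xi$.
\end{ass}

We use the following standard facts.
\begin{enumerate}
\item $G=K\exp\fp$, and $G=KB$ for any Borel subgroup $B$ of the identity component of $G$ (the polar and Iwasawa decompositions).
\item Every element of $\fp$ is $K$-conjugate to an element of $\fa$, and every 1-PS of $G$ is conjugate to one generated by an integral element of $\fp$.
\item Given two disjoint invariant Zariski closed subsets of a representation of $G$, some invariant polynomial is $0$ on the first and $1$ on the second \cite[Corollary 1.2]{mumford}. A constructible set, such as an orbit, has the same closure in the Zariski and Euclidean topologies.
\end{enumerate}

For $\xi\in\fp$ we have an orthogonal decomposition $V=V^\xi_+\oplus V^\xi_-$, where the eigenvalues of $\xi$ are non-negative on $V^\xi_+$ and negative on $V^\xi_-$. For $k\in K$ we have $kV^\xi_\pm=V^{k\cdot\xi}_\pm$.

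\begin{lemma}\label{closed}
For $\xi\in\fp$, we have $GV^\xi_+=KV^\xi_+$. In particular, this set is closed.
\end{lemma}
\begin{proof}
We may assume $\xi\in\fa$. Choose a system of positive roots which are non-negative on $\xi$. Their root vectors do not lower the eigenvalues of $\xi$, so the corresponding Borel subgroup $B$ preserves $V^\xi_+$. Now use $G=KB$ and the compactness of $K$.
\end{proof}

\subsection{Hesselink's stratification}

A \emph{semi-invariant of weight $\rho^n$} is a polynomial $\sigma$ on $V$ such that $\sigma(gv)=\rho(g)^n\sigma(v)$ for all $g$ and $v$. A point is \emph{semistable} if, for some $n>0$, a semi-invariant of weight $\rho^n$ is non-zero there; otherwise it is \emph{unstable}. A 1-PS $\lambda$ is \emph{allowable} for $v$ if $\lim_{t\to0}\lambda(t)v$ exists. If $\xi$ generates $\lambda$, this says that $v\in V^\xi_+$. Hence $GV^\xi_+$ is the set of points for which some conjugate of $\lambda$ is allowable.

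\begin{defn}
For an unstable point $v$, let
\[ M^\rho(v):=\inf\left\{\frac{(\rho,\lambda)}{\|\lambda\|}:\lambda\text{ is allowable for }v\right\}. \]
An allowable 1-PS which attains the infimum is \emph{adapted} to $v$, and $\Lambda^\rho(v)$ denotes the set of indivisible adapted 1-PSs. The \emph{Hesselink strata} are the non-empty sets among the semistable locus $S_{[\lambda_0]}$ and the sets
\[ S_{[\lambda]}:=\{v\text{ unstable}:\Lambda^\rho(v)\cap[\lambda]\neq\emptyset\}, \]
where $[\lambda]$ runs over the conjugacy classes of 1-PSs of $G$.
\end{defn}

We do not assume that these sets are disjoint or that they cover $V$; both facts will come out of the proof.

\section{The moment map and its gradient flow}\label{sec sym}

\subsection{The Morse stratification}

Under our identification $\fK^*\cong\fK\cong\fp$, the natural moment map shifted by $\rho$ is the $K$-equivariant map $\mu:V\to\fp$ given by
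\begin{equation}\label{mu}
(\mu(v),\xi)=H(\xi v,v)-(\rho,\xi)\qquad(\xi\in\fp).
\end{equation}
In particular,
\begin{equation}\label{basic}
(\mu(v),k\cdot\xi)\geq-(\rho,\xi)\qquad\text{for }k\in K\text{ and }v\in kV^\xi_+ .
\end{equation}
By (\ref{mu}), the gradient of $f:=\frac14\|\mu\|^2$ at $v$ for the metric $\mathrm{Re}\,H$ is $\mu(v)v$. So the negative gradient flow line $\gamma=\gamma_v$ of $v$ is the solution of
\begin{equation}\label{flow}
\gamma'(t)=-\mu(\gamma(t))\,\gamma(t),\qquad\gamma(0)=v.
\end{equation}
Rescaling $f$ or the metric only rescales time. If $w$ is a critical point and $\beta=\mu(w)$, then $\beta w=0$, and so (\ref{mu}) gives
\begin{equation}\label{norm}
-(\rho,\beta)=\|\beta\|^2 .
\end{equation}

\begin{prop}[\cite{sjamaar,hw,fisher}]\label{converges}
For every $v\in V$, the flow line $\gamma_v(t)$ exists for all $t\geq0$ and converges to a critical point $v_\infty$ as $t\to\infty$.
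\end{prop}

A proof, independent of the comparison theorem, is given in $\S$\ref{sec convergence}.

\begin{defn}
An \emph{index} is a value $\beta$ of $\mu$ at a critical point of $f$. The associated \emph{Morse stratum} is the non-empty $K$-invariant set
\[ S_{K\cdot\beta}:=\{v\in V:\mu(v_\infty)\in K\cdot\beta\}. \]
\end{defn}

\begin{lemma}\label{steps}
Let $v\in V$ and $\beta=\mu(v_\infty)$. There are $h_1,h_2,\ldots\in G$ such that $\gamma_v(n-1)=h_n\gamma_v(n)$ and $h_n\to\exp\beta$ as operators on $V$. In particular, $\gamma_v(n)\in Gv$ and $v_\infty\in\overline{Gv}$.
\end{lemma}
\begin{proof}
Let $g_n:[0,1]\to G$ solve $g_n'(s)=\mu(\gamma_v(n-s))g_n(s)$ with $g_n(0)=1$, and put $h_n=g_n(1)$. By (\ref{flow}), the paths $g_n(s)\gamma_v(n)$ and $\gamma_v(n-s)$ solve the same linear initial value problem, so they agree. The coefficient $\mu(\gamma_v(n-s))$ tends to $\beta$ uniformly in $s$, so $h_n\to\exp\beta$.
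\end{proof}

\subsection{Rationality of the indices}\label{sec indices}

Choose an orthonormal basis $e_1,\dots,e_N$ of $V$ and weights $\chi_j\in\fa$ such that $\xi e_j=(\chi_j,\xi)e_j$ for all $\xi\in\fa$. If $v=\sum v_je_j$ and $\mu(v)\in\fa$, then (\ref{mu}) gives
\begin{equation}\label{torus}
\mu(v)=\sum_j|v_j|^2\chi_j-\rho\qquad\text{and}\qquad|\mu(v)v|^2=\sum_j|v_j|^2(\chi_j,\mu(v))^2 .
\end{equation}
For $J\subset\{1,\dots,N\}$, let $L_J\subset\fa$ be the span of $\{\chi_j:j\in J\}$ and let $\beta_J$ be the orthogonal projection of $-\rho$ onto $L_J^\perp$.

\begin{lemma}\label{rational}
Every index is $K$-conjugate to some $\beta_J$. Hence the indices are rational and there are finitely many Morse strata.
\end{lemma}
\begin{proof}
Let $w$ be critical. After acting by $K$, we may assume that $\beta=\mu(w)\in\fa$. For $J=\{j:w_j\neq0\}$, equation (\ref{torus}) gives $\beta+\rho\in L_J$ and $\beta\perp L_J$; that is, $\beta=\beta_J$. By Assumption \ref{int}, the inner product is rational on the lattice of integral elements of $\fa$. As $\rho$ and the $\chi_j$ pair integrally with this lattice, they are rational, and hence so is $\beta_J$.
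\end{proof}

\section{A comparison of the two stratifications}\label{sec comp}

\subsection{The destabilising direction of a flow line}

We begin with the moment-weight inequality of Mumford and Ness (cf. \cite[Lemma 3.1]{ness} and \cite[Lemma 4.7]{hoskins}).

\begin{lemma}\label{mw}
Let $\beta$ be an index and $\xi\in\fp$. If $S_{K\cdot\beta}$ meets $GV^\xi_+$, then there is $k\in K$ such that
\[ -(\rho,\xi)\leq(\beta,k\cdot\xi)\leq\|\beta\|\,\|\xi\| . \]
\end{lemma}
\begin{proof}
Take $v$ in the intersection; after acting by $K$, we may assume $\mu(v_\infty)=\beta$. By Lemmas \ref{steps} and \ref{closed}, we have $v_\infty\in\overline{Gv}\subset KV^\xi_+$. Now apply (\ref{basic}) to $v_\infty$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
For every index $\beta$, we have $S_{K\cdot\beta}\subset GV^\beta_+$.
\end{prop}
\begin{proof}
Write $V_\pm=V^\beta_\pm$ and let $v\in S_{K\cdot\beta}$; again we may assume $\mu(v_\infty)=\beta$. Let $\delta_n$ be the distance from $\gamma_v(n)$ to $GV_+=KV_+$. As $\beta v_\infty=0$, we have $v_\infty\in V_+$ and so $\delta_n\to0$. Choose $k_n\in K$ such that the subspace $k_nV_+$ is as close as possible to $\gamma_v(n)$; then
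\[ \gamma_v(n)=k_n(y_n+z_n)\quad\text{with}\quad y_n\in V_+,\quad z_n\in V_-,\quad|z_n|=\delta_n . \]

If $k$ is any limit point of $(k_n)$, then $v_\infty\in kV_+$. So $(\beta,k\cdot\beta)\geq\|\beta\|^2$ by (\ref{basic}) and (\ref{norm}), which forces $k\cdot\beta=\beta$. Hence $k$ preserves $V_-$, and the restriction of $\exp(\beta)k$ to $V_-$ has operator norm less than $1$.

Let $h_n\to\exp\beta$ be as in Lemma \ref{steps}. Since $K$ is compact, it follows that the restriction of $h_nk_n$ to $V_-$ has operator norm less than $1$ for all large $n$. As $h_nk_ny_n\in GV_+$, for these $n$ we have
\[ \delta_{n-1}\leq|\gamma_v(n-1)-h_nk_ny_n|=|h_nk_nz_n|\leq|z_n|=\delta_n . \]
Thus the non-negative sequence $(\delta_n)$ is eventually non-decreasing and tends to $0$, so $\delta_n=0$ for large $n$. Then $\gamma_v(n)\in GV_+$, and therefore $v\in GV_+$.
\end{proof}

\begin{cor}\label{order}
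For every index $\beta$,
\[ S_{K\cdot\beta}\subset GV^\beta_+\subset S_{K\cdot\beta}\cup\bigcup_{\|\beta'\|>\|\beta\|}S_{K\cdot\beta'} . \]
In particular, $S_{K\cdot\beta}$ is the unique Morse stratum of least norm which meets $GV^\beta_+$.
\end{cor}
\begin{proof}
If $S_{K\cdot\beta'}$ meets $GV^\beta_+$, then Lemma \ref{mw} and (\ref{norm}) give $\|\beta\|^2\leq(\beta',k\cdot\beta)$ for some $k\in K$. Hence $\|\beta'-k\cdot\beta\|^2\leq\|\beta'\|^2-\|\beta\|^2$, and so either $\beta'=k\cdot\beta$ or $\|\beta'\|>\|\beta\|$.
\end{proof}

\subsection{The stratifications coincide}

For the lowest stratum we need the easy direction of the Kempf--Ness theorem (cf. \cite{kn} and \cite[$\S$6]{king}).

\begin{lemma}\label{zero}
If $\mu(w)=0$, then $w$ is semistable.
\end{lemma}
\begin{proof}
Let $g=k\exp\xi\in G$. Applying $e^x\geq x$ to the eigenvalues of $2\xi$ and using (\ref{mu}), we get
\[ |gw|^2=H(\exp(2\xi)w,w)\geq2H(\xi w,w)=2(\rho,\xi)=\log|\rho(g)|^2 . \]
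Let $G$ act on $V\times\CC$ by $g(u,z)=(gu,\rho(g)^{-1}z)$. The orbit of $(w,1)$ then lies in the closed set $\{|z|^2e^{|u|^2}\geq1\}$, so its closure misses $V\times\{0\}$. Hence some invariant polynomial $\sum_n\sigma_n(u)z^n$ vanishes on $V\times\{0\}$ but not at $(w,1)$. Each $\sigma_n$ is a semi-invariant of weight $\rho^n$ and $\sigma_0=0$, so $\sigma_n(w)\neq0$ for some $n>0$.
\end{proof}

\begin{thm}[Hoskins]\label{main}
Let $G=K_\CC$ be a complex reductive group acting linearly on $V$, with $K$ acting unitarily, and let $\rho$ be a character of $G$. Fix a $K$-invariant inner product on $\fK$ satisfying Assumption \ref{int}. Then $K\cdot\beta\mapsto[\lambda_\beta]$ is a bijection from the index set of the Morse stratification to that of Hesselink's stratification, and
\[ S_{K\cdot\beta}=S_{[\lambda_\beta]} . \]
Moreover, if $\beta\neq0$, then $M^\rho=-\|\beta\|$ on this stratum.
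\end{thm}
\begin{proof}
Let $v\in S_{K\cdot\beta}$. If $\beta=0$, then by Lemma \ref{zero} some semi-invariant of weight $\rho^n$ with $n>0$ is non-zero at $v_\infty\in\overline{Gv}$. It is then non-zero at $v$, so $v$ is semistable.

Suppose $\beta\neq0$. By Lemma \ref{rational} the 1-PS $\lambda_\beta$ is defined, and by Proposition \ref{key} it has a conjugate $\lambda$ which is allowable for $v$. By (\ref{norm}),
\[ \frac{(\rho,\lambda)}{\|\lambda\|}=\frac{(\rho,\beta)}{\|\beta\|}=-\|\beta\|<0 . \]
If $\sigma$ is a semi-invariant of weight $\rho^n$ with $n>0$, then $\sigma(\lambda(t)v)=t^{n(\rho,\lambda)}\sigma(v)$ stays bounded as $t\to0$, so $\sigma(v)=0$. Thus $v$ is unstable.

Any 1-PS $\lambda'$ which is allowable for $v$ is conjugate to one generated by some $\xi\in\fp$, and then $v\in GV^\xi_+$. By Lemma \ref{mw},
\[ \frac{(\rho,\lambda')}{\|\lambda'\|}=\frac{(\rho,\xi)}{\|\xi\|}\geq-\|\beta\|, \]
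with equality only if some $k\cdot\xi$ is a positive multiple of $\beta$. For indivisible $\lambda'$, this last condition implies $\lambda'\in[\lambda_\beta]$. Therefore $M^\rho(v)=-\|\beta\|$ and $\lambda\in\Lambda^\rho(v)\subset[\lambda_\beta]$.

In both cases, $v$ lies in $S_{[\lambda_\beta]}$ and in no other Hesselink stratum. As the Morse strata cover $V$, it only remains to see that $[\lambda_\beta]$ determines $K\cdot\beta$. But $[\lambda_\beta]$ determines the set $GV^\beta_+$, and this determines $K\cdot\beta$ by Corollary \ref{order}.
\end{proof}

The formula for $M^\rho$ shows that the orderings of the strata by $-M^\rho$ and by $\|\beta\|$ agree. We have also shown that the common decomposition is a stratification. Indeed, each $GV^\beta_+$ is closed and constructible, hence Zariski closed, and Corollary \ref{order} gives
\[ S_{K\cdot\beta}=GV^\beta_+\setminus\bigcup_{\|\beta'\|>\|\beta\|}GV^{\beta'}_+ , \]
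where $\beta'$ runs over the indices. So the strata are locally closed subvarieties, and the boundary of each meets only higher strata.

\subsection{The proof of convergence of the flow}\label{sec convergence}

We now prove Proposition \ref{converges}. The following inequality is a form of a theorem of Fisher \cite{fisher}, which extends work of Neeman \cite{neeman} on the case of trivial $\rho$. We reduce to a torus as Fisher does, and then estimate directly. In the notation of $\S$\ref{sec indices}, let $F$ be the finite set of numbers $\frac14\|\beta_J\|^2$.

\begin{lemma}\label{loj}
There is $C>0$ such that $\dist(f(v),F)\leq C|\mu(v)v|^{4/3}$ for all $v\in V$.
\end{lemma}
\begin{proof}
Both sides are $K$-invariant, so we may assume that $m:=\mu(v)\in\fa$. Put $a_j=|v_j|^2$, $b_j=(\chi_j,m)$ and $\epsilon=|mv|^{2/3}$, so that $\sum_ja_jb_j^2=\epsilon^3$ by (\ref{torus}). Let $J=\{j:|b_j|\leq\epsilon\}$. For $j\notin J$ we have $a_j\leq\epsilon$ and $a_j|b_j|\leq\epsilon^2$. Hence $r:=\sum_{j\notin J}a_j\chi_j$ satisfies $\|r\|=O(\epsilon)$ and $(m,r)=O(\epsilon^2)$.

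By (\ref{torus}), we have $m-r=\beta_J+\ell$ with $\ell\in L_J$. For $j\in J$ we have $(\chi_j,\ell)=b_j-(\chi_j,r)=O(\epsilon)$, and these $\chi_j$ span $L_J$, so $\|\ell\|=O(\epsilon)$. As $\ell\perp\beta_J$,
\[ \|m\|^2-\|\beta_J\|^2=\|\ell\|^2+2(m,r)-\|r\|^2=O(\epsilon^2). \]
The implied constants depend only on the weights and on $J$, and there are finitely many $J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converges}]
We use {\L}ojasiewicz's length argument. Along $\gamma=\gamma_v$ we have $(f\circ\gamma)'=-|\gamma'|^2$. So $\mu(\gamma)$ is bounded, and by (\ref{flow}) the solution grows at most exponentially and exists for all $t\geq0$. Let $c=\lim_{t\to\infty}f(\gamma(t))$. As $|\gamma'|^2$ is integrable, $\gamma'(t_n)\to0$ for some $t_n\to\infty$, and so $c\in F$ by Lemma \ref{loj}. As $F$ is finite, for large $t$ we have
\[ u(t):=f(\gamma(t))-c=\dist(f(\gamma(t)),F)\leq C|\gamma'(t)|^{4/3}. \]
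If $u$ ever vanishes, then $\gamma$ is constant from that time on. Otherwise, for large $t$,
\[ -(u^{1/4})'=\tfrac14u^{-3/4}|\gamma'|^2\geq\tfrac14C^{-3/4}|\gamma'| . \]
In either case $\gamma$ has finite length and so converges. Its limit is critical because $\gamma'(t_n)\to0$.
\end{proof}

\section{An application to quiver representations}\label{sec quiv}

Let $V$ be the space of representations of a quiver on a graded vector space $W=\bigoplus_x\CC^{d_x}$, where $x$ runs over the vertices, and let $G=\prod_x\mathrm{GL}(d_x)$. Then $\fp$ consists of the graded Hermitian endomorphisms of $W$. Given integers $\theta_x$ and positive integers $\alpha_x$, we take $\rho(g)=\prod_x\det(g_x)^{\theta_x}$ and $(\xi,\eta)=\sum_x\alpha_x\tr(\xi_x\eta_x)$.

For a graded space $U$, put $\theta(U)=\sum_x\theta_x\dim U_x$ and $\alpha(U)=\sum_x\alpha_x\dim U_x$. The \emph{slope} of $U\neq0$ is $\theta(U)/\alpha(U)$, and a representation is \emph{slope semistable} if no non-zero subrepresentation has smaller slope. The \emph{Harder--Narasimhan filtration} of a representation is its unique filtration with slope semistable quotients of strictly increasing slopes, and its \emph{type} is the list of dimension vectors of these quotients. The following is \cite[$\S$5]{hoskins}; the comparisons of the Harder--Narasimhan stratification with the other two are credited there to Harada and Wilkin \cite{hw} and to Tur and Zamora.

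\begin{cor}
The stratification by Harder--Narasimhan types coincides with the Morse stratification, and hence with Hesselink's stratification.
\end{cor}
\begin{proof}
A representation lies in $V^\xi_+$ if and only if, for every $c\in\RR$, the sum of the eigenspaces of $\xi$ in $W$ with eigenvalue at least $c$ is a subrepresentation. Let $\beta$ be an index, with eigenvalues $b_1>\dots>b_s$ and eigenspaces $W_1,\dots,W_s$ in $W$, and let $\varphi\in S_{K\cdot\beta}$. By Proposition \ref{key} and Lemma \ref{closed}, after acting by $K$ we may assume $\varphi\in V^\beta_+$. Then the spaces $W_{(j)}=W_1\oplus\dots\oplus W_j$ are subrepresentations.

Let $U\subset W_j\cong W_{(j)}/W_{(j-1)}$ be a subrepresentation of the quotient and let $\pi\in\fp$ be the orthogonal projection onto $U$. For small $t>0$ we have $\varphi\in V^{\beta+t\pi}_+$, so (\ref{norm}) and Lemma \ref{mw} give
\[ \|\beta\|^2-t\theta(U)\leq\tfrac12\left(\|\beta\|^2+\|\beta+t\pi\|^2\right)=\|\beta\|^2+tb_j\alpha(U)+\tfrac12t^2\alpha(U). \]
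Hence $\theta(U)\geq-b_j\alpha(U)$. For $U=W_j$ we may also take small $t<0$, and so equality holds. Thus the quotients are slope semistable with slopes $-b_1<\dots<-b_s$, and $\varphi$ has type $(\dim W_1,\dots,\dim W_s)$. This type depends only on $K\cdot\beta$, and it determines $K\cdot\beta$ because $b_j=-\theta(W_j)/\alpha(W_j)$.
\end{proof}

\end{document}
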